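# A supporting-hyperplane proof for cautious and fair social evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyagishima and Nakamura (2026) characterize Cautious Equally Distributed Equivalent criteria by Continuity, two restricted Pareto conditions, and Negative Certainty Independence. Their proof goes through the theory of cautious expected utility and Harsanyi's aggregation theorem. We prove the same characterization with neither. The main step is a single separation in $\mathbb R^n$, made at a lottery that has an atom at every rational payoff. Short proofs of their three other characterizations are also given.

## 1. Introduction

A society choosing among risky policies may wish to guard against bad final distributions while respecting its members' attitudes toward risk. Miyagishima and Nakamura (2026), henceforth MN, propose a way to do both. Their *Cautious Equally Distributed Equivalent* (CEDE) criteria first replace each allocation by its equally distributed equivalent, in the tradition of Atkinson (1970) and Fleurbaey (2010). The resulting lottery is then valued at its lowest certainty equivalent over a set of weighted averages of the individual utilities. MN's main theorem characterizes these criteria. We ask how much machinery that theorem needs.

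The central axiom is Negative Certainty Independence (NCI), due to Dillenberger (2010). MN's proof, the only earlier one we know, first reduces the problem to lotteries without inequality. It then uses three results of Cerreia-Vioglio et al. (2015): the cautious expected utility theorem, the existence of a minimal set of utilities, and the representation by that set of the largest subrelation satisfying Independence. These rest on the infinite-dimensional expected multi-utility theorem of Dubra et al. (2004). Finally, Harsanyi's (1955) theorem is applied to each utility in the set, a step related to the aggregation of incomplete preferences in Danan et al. (2015).

Our main contribution is to replace everything after the initial reduction by one short lemma. The Pareto condition lets us support an upper contour set by a hyperplane in the space of individual expected utilities, so the supporting utility is an average of the individual ones from the outset. NCI lets us trade any atom of a lottery for a better lottery without loss. If the atoms are dense, these trades show that the supporting utility undervalues *no* lottery. The representation then follows by continuity.

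Several ingredients are borrowed. The initial reduction and the verification that CEDE criteria satisfy the axioms follow MN. That NCI makes upper contour sets convex is due to Dillenberger (2010). Separation in utility space is a standard route to Harsanyi's theorem (e.g., De Meyer and Mongin 1995). The supporting utilities are local utilities in the spirit of Machina (1982), which Cerreia-Vioglio et al. (2017) relate to the largest subrelation satisfying Independence. The closest precedent for our lemma is Cerreia-Vioglio et al. (2020), who represent betweenness preferences satisfying NCI by the lowest certainty equivalent over their local utilities. What we add is the use of dense atoms, which needs no betweenness, no differentiability, and no prior representation theorem.

Section 2 sets out the model, and Section 3 states NCI. Section 4 treats Ex-ante Pareto, Section 5 the main theorem, and Section 6 the maximin criterion. Section 7 concludes. All four propositions are MN's and keep their numbers. The proofs are in the Appendix, whose first part is a complete proof of the main theorem, Proposition 3.

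## 2. The Model

The individuals are $N=\{1,\dots,n\}$, and $\Delta(N)$ is the unit simplex in $\mathbb R^N$. Payoffs lie in a nondegenerate compact interval $X$. An affine change of the money scale affects none of the axioms or criteria below, so we take $X=[0,1]$. Allocations form the set $\mathcal X=X^N$, and $\mathbf x\gg\mathbf y$ means $x_i>y_i$ for every $i$.

A *lottery* is a Borel probability measure on $\mathcal X$. The set $\Delta(\mathcal X)$ of lotteries carries the topology of weak convergence. We write $\delta(\mathbf x)$ for the lottery concentrated at $\mathbf x$, $\Delta^d$ for the set of these degenerate lotteries, and $\delta_t$ for $\delta(t\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. A lottery is *equal* if it is concentrated on $\{t\mathbf 1:t\in X\}$. The set of equal lotteries is $\Delta^e$.

Let $\mathcal U$ consist of the continuous, strictly increasing functions $u:X\to\mathbb R$ with $u(0)=0$ and $u(1)=1$. Given a profile $\mathbf u\in\mathcal U^N$, put
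$$Eu_i(p)=\int u_i(x_i)\,dp(\mathbf x),\qquad U(p)=(Eu_i(p))_{i\in N},\qquad c(p,u_i)=u_i^{-1}(Eu_i(p)).$$
An equal lottery $p$ is simply a lottery over $X$, so its certainty equivalent $c(p,v)$ is defined for every $v\in\mathcal U$.

A *social ordering function* assigns a complete and transitive relation $\succsim^{\mathbf u}$ on $\Delta(\mathcal X)$ to each profile in a domain $\mathcal D\subseteq\mathcal U^N$. The domain is arbitrary unless stated otherwise. Axioms are required at every profile in $\mathcal D$, and we drop the superscript when the profile is fixed.

**Continuity.** For each lottery $q$, the sets $\{p:p\succsim q\}$ and $\{p:q\succsim p\}$ are closed.

## 3. Negative Certainty Independence

**Negative Certainty Independence (NCI).** If $p\succsim\delta(\mathbf x)$, then $\lambda p+(1-\lambda)r\succsim\lambda\delta(\mathbf x)+(1-\lambda)r$ for every lottery $r$ and every $\lambda\in(0,1)$.

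In words, probability mass sitting at $\mathbf x$ can be traded without loss for any lottery at least as good as $\mathbf x$. Making such trades one at a time and using transitivity, we get, for any probability weights $\lambda_1,\dots,\lambda_m$,
$$p^k\succsim\delta(\mathbf x^k)\ \text{ for all }k\quad\Longrightarrow\quad\sum_k\lambda_kp^k\succsim\sum_k\lambda_k\delta(\mathbf x^k).\tag{1}$$
MN interpret this property as a form of dynamic consistency.

## 4. Ex-ante Pareto under Negative Certainty Independence

We begin with the unrestricted Pareto principle.

**Ex-ante Pareto.** If $U(p)\gg U(q)$, then $p\succ q$.

**Proposition 1 (MN).** *Continuity, Ex-ante Pareto, and NCI hold if and only if, at each profile, $\succsim$ is represented by $p\mapsto\alpha\cdot U(p)$ for some $\alpha\in\Delta(N)$.*

The next axiom, which MN adapt from Chambers and Echenique (2012), is the only one that links different profiles.

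**Invariance on Degenerate Lotteries (IDL).** The restriction of $\succsim^{\mathbf u}$ to $\Delta^d$ is the same for all $\mathbf u\in\mathcal D$.

**Proposition 2 (MN).** *Let $\mathcal D=\mathcal U^N$. Continuity, Ex-ante Pareto, NCI, and IDL hold if and only if there is $d\in N$ such that $Eu_d$ represents $\succsim^{\mathbf u}$ at every profile.*

Ex-ante Pareto thus leaves no room for caution, which is a reason to weaken it.

## 5. Cautious Equally Distributed Equivalent Criteria

The main theorem imposes the Pareto principle only where there is no risk or no inequality. The second condition below comes from Fleurbaey (2010).

**Ex-post Pareto.** If $\mathbf x\gg\mathbf y$, then $\delta(\mathbf x)\succ\delta(\mathbf y)$.

**Pareto for Equal Risk.** If $p,q\in\Delta^e$ and $U(p)\gg U(q)$, then $p\succ q$.

An *equally distributed equivalent* (EDE) function for $\succsim$ is a map $e:\mathcal X\to X$ with $\delta(\mathbf x)\sim\delta_{e(\mathbf x)}$ and $e(t\mathbf 1)=t$. It is *monotone* if $\mathbf x\gg\mathbf y$ implies $e(\mathbf x)>e(\mathbf y)$. The *EDE prospect* $e(p)\in\Delta^e$ is the image of $p$ under $\mathbf x\mapsto e(\mathbf x)\mathbf 1$. For $\alpha\in\Delta(N)$, let $v_\alpha=\sum_i\alpha_iu_i\in\mathcal U$.

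A social ordering function is a *CEDE criterion* if, at each profile, there are a continuous monotone EDE function $e$ and a nonempty compact set $A\subseteq\Delta(N)$ such that $\succsim$ is represented by
$$p\longmapsto\min_{\alpha\in A}c\big(e(p),v_\alpha\big).\tag{2}$$

**Proposition 3 (MN's main theorem).** *Continuity, Ex-post Pareto, Pareto for Equal Risk, and NCI hold if and only if the social ordering function is a CEDE criterion.*

The proof names the set $A$ explicitly. Lemma 1 shows that each lottery $p$ has a social certainty equivalent $V(p)$, defined by $p\sim\delta_{V(p)}$, and that $V(p)=V(e(p))$. We take the weights that undervalue no equal lottery:
$$A=\{\alpha\in\Delta(N):c(q,v_\alpha)\ge V(q)\text{ for all }q\in\Delta^e\}.\tag{3}$$
It remains to see that some member of $A$ attains the bound at each equal lottery. Lemma 2 proves this on a dense set of equal lotteries, and continuity does the rest.

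**Remark.** The set (3) is the largest one that can be used in (2). MN also remark, citing Cerreia-Vioglio et al. (2015), that a minimal set of utilities exists. That fact is not part of Proposition 3, and we neither use nor reprove it.

## 6. Pareto for Equal or No Risk

The last characterization uses an equity axiom and a stronger Pareto condition from Fleurbaey and Zuber (2017).

**Pareto for Equal or No Risk.** If $p,q\in\Delta^e\cup\Delta^d$ and $U(p)\gg U(q)$, then $p\succ q$.

**Ex-post Transfer.** Suppose $u_1=\dots=u_n$. If $x_j=y_j-t\ge y_k+t=x_k$ for some $j,k\in N$ and $t>0$, and $x_i=y_i$ for all other $i$, then $\delta(\mathbf x)\succsim\delta(\mathbf y)$.

The *maximin CEDE criterion* is represented by $p\mapsto\min_ic(e(p),u_i)$, with $e(\mathbf x)=\min_ix_i$.

**Proposition 4 (MN).** *Let $\mathcal D=\mathcal U^N$. Continuity, Pareto for Equal or No Risk, NCI, IDL, and Ex-post Transfer hold if and only if the social ordering function is the maximin CEDE criterion.*

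We keep MN's plan of mixing with a high sure payoff and contradicting the transfer axiom. They construct a utility with three or five linear pieces for every individual. In our proof, one individual has one kink and everyone else is risk neutral.

## 7. Concluding Remarks

The social utilities in a CEDE criterion can be read directly off supporting hyperplanes in the space of individual expected utilities. This is why they are averages of the individual utilities, and why no separate aggregation theorem is needed. The argument exploits the finiteness of the population, so it does not reprove the general theorem of Cerreia-Vioglio et al. (2015).

Propositions 1 and 3 are proved profile by profile, and the proofs of Propositions 2 and 4 construct only concave utilities. All four proofs therefore also cover the domain of concave profiles.

## Appendix: Proofs

We start with Proposition 3. Besides elementary continuity arguments, we use two textbook facts.

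- **Density.** The finitely supported lotteries on $(0,1)^N$ are dense in $\Delta(\mathcal X)$.
- **Separation.** If a nonempty convex set $C\subseteq\mathbb R^N$ contains no $z\ll0$, then some $\alpha\in\Delta(N)$ satisfies $\alpha\cdot z\ge0$ on $C$. (Separate $C$ from the open negative orthant and normalize.)

### Proof of Proposition 3

Fix a profile. For $p\in\Delta^e$ we have $v_\alpha(c(p,v_\alpha))=\alpha\cdot U(p)$. Hence, for every $t\in X$,
$$c(p,v_\alpha)-t\quad\text{has the same sign as}\quad\alpha\cdot\big(U(p)-U(\delta_t)\big).\tag{4}$$
The expression on the right is continuous in $(p,\alpha)$, so $c(p,v_\alpha)$ has closed upper and lower level sets and is jointly continuous. Thus $m_A(p)=\min_{\alpha\in A}c(p,v_\alpha)$ is continuous on $\Delta^e$ whenever $A$ is nonempty and compact. Note also that $p\mapsto e(p)$ is affine and continuous whenever the function $e$ is continuous.

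**The "if" part.** The representation $m_A(e(p))$ is continuous, which gives Continuity. Its value at $\delta(\mathbf x)$ is $e(\mathbf x)$, which gives Ex-post Pareto. If $p,q\in\Delta^e$ and $U(p)\gg U(q)$, then $c(p,v_\alpha)>c(q,v_\alpha)$ for every $\alpha$, and so $m_A(p)>m_A(q)$. Since $e$ fixes equal lotteries, this is Pareto for Equal Risk.

Finally, let $p\succsim\delta(\mathbf x)$. By (4), $\alpha\cdot U(e(p))\ge\alpha\cdot U(e(\delta(\mathbf x)))$ for all $\alpha\in A$. Both sides are affine in the lottery, so these inequalities survive mixing with any $r$. Applying $v_\alpha^{-1}$ and minimizing over $A$ gives NCI.

**The "only if" part.** We use two lemmas.

**Lemma 1.** *Assume Continuity, Ex-post Pareto, and NCI. Each lottery $p$ is indifferent to $\delta_{V(p)}$ for a unique $V(p)\in X$. The function $V$ is continuous and represents $\succsim$, and upper contour sets are convex. Moreover, $e(\mathbf x)=V(\delta(\mathbf x))$ is a continuous monotone EDE function, and $V(p)=V(e(p))$.*

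**Proof.** By Ex-post Pareto and (1), $\delta_1\succsim p\succsim\delta_0$ for finitely supported $p$ on $(0,1)^N$. Density and Continuity extend this to all $p$. The closed sets $\{t:\delta_t\succsim p\}$ and $\{t:p\succsim\delta_t\}$ are therefore nonempty. They cover $X$, so they meet. Ex-post Pareto makes the common point $V(p)$ unique and shows that $V$ represents $\succsim$.

The sets $\{V\ge t\}$ and $\{V\le t\}$ are the contour sets of $\delta_t$, so $V$ is continuous. Hence $e$ is continuous, and it is monotone by Ex-post Pareto. Taking every $\mathbf x^k=V(p)\mathbf 1$ in (1) shows that $\{r:r\succsim p\}$ is convex.

Applying (1) in both directions to $\delta(\mathbf x)\sim\delta_{e(\mathbf x)}$ gives $V(p)=V(e(p))$ for finitely supported $p$. Both sides are continuous, so the equality holds for all $p$. ∎

Define $A$ by (3). Call an equal lottery *rich* if it has an atom at $t\mathbf 1$ for every rational $t\in X$.

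**Lemma 2.** *Under the four axioms, for each rich $p$ there is $\alpha\in A$ with $c(p,v_\alpha)\le V(p)$.*

**Proof.** The set $\{U(r)-U(p):r\in\Delta^e,\ r\succsim p\}$ contains $0$ and is convex by Lemma 1. By Pareto for Equal Risk, it contains no $z\ll0$. Separation gives $\alpha\in\Delta(N)$ such that
$$\alpha\cdot\big(U(r)-U(p)\big)\ge0\quad\text{for all }r\in\Delta^e\text{ with }r\succsim p.\tag{5}$$
Taking $r=\delta_{V(p)}$ and using (4) yields $c(p,v_\alpha)\le V(p)$.

To see that $\alpha\in A$, take any $q\in\Delta^e$ and any rational $t\in[0,V(q)]$. Since $p$ is rich, $p=\lambda\delta_t+(1-\lambda)p'$ for some $\lambda\in(0,1)$ and $p'\in\Delta^e$. Since $q\succsim\delta_t$, NCI gives
$$r=\lambda q+(1-\lambda)p'\succsim p.$$
Now $U(r)-U(p)=\lambda\big(U(q)-U(\delta_t)\big)$, so (5) and (4) give $c(q,v_\alpha)\ge t$. The supremum of these $t$ is $V(q)$. Hence $c(q,v_\alpha)\ge V(q)$. ∎

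Rich lotteries exist, since the rationals are countable. They are dense in $\Delta^e$, since $(1-\varepsilon)p+\varepsilon\mu$ is rich whenever $p$ is equal, $\mu$ is rich, and $0<\varepsilon<1$.

The set $A$ is nonempty by Lemma 2 and closed by the continuity of $c$, hence compact. By (3), $m_A\ge V$ on $\Delta^e$, and by Lemma 2 equality holds at rich lotteries. Both functions are continuous, so $m_A=V$ on $\Delta^e$. For every lottery $p$, therefore,
$$V(p)=V(e(p))=\min_{\alpha\in A}c\big(e(p),v_\alpha\big).$$
This is (2), and Proposition 3 is proved. ∎

### Proofs of Propositions 1, 2, and 4

Lemma 1 applies under the axioms of each of these propositions. Write $\mathbf c(q)=(c(q,u_i))_{i\in N}$, so that $U(\delta(\mathbf c(q)))=U(q)$. The following identity is also used by MN.

**Lemma 3.** *Assume Continuity and NCI. Then $V(q)=e(\mathbf c(q))$ for all lotteries under Ex-ante Pareto, and for all equal lotteries under Pareto for Equal or No Risk.*

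**Proof.** If $\mathbf c(q)\in(0,1)^N$, the Pareto condition gives $e(\mathbf c(q)-\eta\mathbf 1)<V(q)<e(\mathbf c(q)+\eta\mathbf 1)$ for small $\eta>0$. Let $\eta\to0$. For any other $q$, apply this to $(1-\varepsilon)q+\varepsilon\delta_{1/2}$ and let $\varepsilon\to0$. ∎

**Proof of Proposition 1.** A weighted sum clearly satisfies the axioms. Conversely, let $p$ have an atom at every allocation with rational coordinates. Under Ex-ante Pareto, the separation argument gives (5) with $\Delta(\mathcal X)$ in place of $\Delta^e$. Trading an atom as in Lemma 2, we obtain, for every lottery $q$ and rational allocation $\mathbf x$,
$$q\succsim\delta(\mathbf x)\quad\Longrightarrow\quad\alpha\cdot U(q)\ge\alpha\cdot U(\delta(\mathbf x)).$$
Taking $\mathbf x=t\mathbf 1$ for rational $t\le V(q)$ gives $\alpha\cdot U(q)\ge v_\alpha(V(q))$.

Taking $q=\delta_{e(\mathbf x)}$ gives $v_\alpha(e(\mathbf x))\ge\alpha\cdot U(\delta(\mathbf x))$, which extends to all $\mathbf x$ by continuity. For arbitrary $q$, put $\mathbf x=\mathbf c(q)$. By Lemma 3, the last inequality reads $v_\alpha(V(q))\ge\alpha\cdot U(q)$. Hence $\alpha\cdot U=v_\alpha\circ V$, which represents $\succsim$. ∎

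**Proof of Proposition 2.** A dictatorship clearly satisfies the axioms. Conversely, IDL makes $e$ independent of the profile. Apply Proposition 1 when all utilities equal $t$, and again when all equal $\sqrt t$. We obtain $\alpha,\beta\in\Delta(N)$ with
$$e(\mathbf x)=\sum_i\alpha_ix_i=\Big(\sum_i\beta_i\sqrt{x_i}\Big)^2.$$
Evaluating at unit vectors gives $\alpha_i=\beta_i^2$. Thus $\sum_i\beta_i^2=\sum_i\beta_i=1$, so $\beta_d=1$ for some $d$, and $e(\mathbf x)=x_d$. By Lemma 3, $V(q)=c(q,u_d)$ at every profile. ∎

**Proof of Proposition 4.** The maximin criterion is the CEDE criterion with $e=\min$ and with $A$ the set of unit vectors, so it satisfies Continuity and NCI. Its value at $\delta(\mathbf x)$ is $\min_ix_i$, which gives IDL and Ex-post Transfer. Its value on $\Delta^e\cup\Delta^d$ is $\min_ic(p,u_i)$, which gives the Pareto condition.

Conversely, IDL makes $e$ independent of the profile. Being monotone and continuous, $e$ is nondecreasing. Any allocation can be equalized by finitely many transfers, each going from someone above the mean to someone below it and stopping when one of them reaches the mean. Hence
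$$\min_ix_i\le e(\mathbf x)\le\frac1n\sum_ix_i.\tag{6}$$

Suppose that $e(\mathbf x)>\min_ix_i$ for some $\mathbf x$. By continuity we may take $\mathbf x\in(0,1)^N$. Let $s=x_k=\min_ix_i$, and choose $a\in(s,e(\mathbf x))$ so close to $s$ that $s/a\ge\max_ix_i$. Put
$$\lambda=\frac1{2n},\qquad\varepsilon=\lambda(a-s),\qquad w(t)=\min\{t,a\}+\varepsilon t.$$
Consider the profile with $u_k=w/w(1)$ and $u_i(t)=t$ for $i\ne k$.

The lottery $p=(1-s/a)\delta_0+(s/a)\delta_1$ has mean $s/a$, and $Ew(p)=s+\varepsilon s/a\ge w(s)$. So $\mathbf c(p)\ge\mathbf x$, and Lemma 3 gives $V(p)\ge e(\mathbf x)>a$. By NCI,
$$p'=\lambda p+(1-\lambda)\delta_1\ \succsim\ q'=\lambda\delta_a+(1-\lambda)\delta_1.$$
Every utility is affine on $[a,1]$, so Lemma 3 gives $V(q')=1-\lambda(1-a)$. On the other hand,
$$Ew(p')\le\lambda s+(1-\lambda)a+\varepsilon=a\le w(a),$$
so $c(p',u_k)\le a$. Lemma 3 and (6) then give $V(p')\le1-(1-a)/n<V(q')$, a contradiction.

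Thus $e(\mathbf x)=\min_ix_i$. By Lemmas 1 and 3, $V(p)=V(e(p))=\min_ic(e(p),u_i)$ for every lottery and every profile. ∎
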